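\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{The Singular Seesaw Mechanism with Arbitrary Dirac Neutrino Mass:\\
Exact Solution and an Optimal Bound on Sterile Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular seesaw mechanism has been analyzed mainly by expanding in assumed mass hierarchies. In this paper we solve it exactly for an arbitrary complex Dirac mass matrix. When the Majorana mass matrix has rank 2, we give the mixing matrix in closed form in terms of the six masses, two complex numbers and a flavor rotation. The masses and the sterile components obey a sum rule which contains no phase. When it has rank 1, the masses and the flavor rotation suffice, and the total conversion into sterile neutrinos depends on the masses alone. For any rank $r$ and any number of right-handed neutrinos, we prove that any $r+1$ mass eigenstates, with smallest mass $m$ and largest mass $m'$, carry a total sterile fraction of at least $2\sqrt{mm'}/(\sqrt m+\sqrt{m'})^2$. The bound is optimal for $r=1,2$. With the measured mass squared differences, it exceeds $0.41$ for the two heavier neutrinos in the rank-1 case. In the rank-2 case it exceeds $0.21$ if the lightest neutrino is heavier than $10^{-3}$ eV.
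\end{abstract}

\maketitle

\section{Introduction}

Oscillation experiments have established two mass squared differences \cite{JUNO,DB},
\begin{equation}
\Delta m^2_{\rm sol}\simeq 7.4\times10^{-5}\ {\rm eV}^2,\qquad
\Delta m^2_{\rm atm}\simeq 2.5\times10^{-3}\ {\rm eV}^2 .
\label{data}
\end{equation}
Both oscillations take place mainly among active neutrinos \cite{SK,SNO}. Light sterile neutrinos are still sought, either as pseudo-Dirac partners of the known neutrinos \cite{Bitter} or as separate states with splittings comparable to Eq.~(\ref{data}) \cite{light}.

Such states appear in the seesaw mechanism \cite{seesaw} when the Majorana block $M_M$ of the mass matrix
\begin{equation}
{\cal M}=\begin{pmatrix}0&m_D\\ m_D^T&M_M\end{pmatrix}
\label{M}
\end{equation}
has vanishing determinant. This is the singular seesaw mechanism \cite{singular}. Chun, Kim and Lee used it to generate three oscillation scales \cite{CKL}. Chikira, Haba and Mimura \cite{CHM} introduced a hierarchy among the rows of $m_D$. They estimated the orders of magnitude of the masses and oscillation amplitudes for $M_M$ of rank 2 and rank 1. In their solutions the atmospheric oscillation goes into a sterile state, which the data no longer allow. One would like to know what the mechanism can produce when no texture is assumed and cancellations are permitted.

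Later work answers this only in part. The authors of Ref.~\cite{SGMG} studied real matrices of rank 1, by an expansion in the inverse Majorana mass for two flavors and by numerical examples for three. Grimus and Lavoura gave a decoupling expansion to all orders, which also applies to a singular $M_M$ \cite{GL}. Exact extensions of the Casas-Ibarra parametrization \cite{CI} are known for the general seesaw \cite{BF,Donini}, but there the rank of $M_M$ is a nonlinear condition which remains to be solved. An upper bound on the lightest mass in terms of the mixing and the mass of a sterile neutrino was given in Ref.~\cite{Branco}. It does not use the rank.

In this paper we solve the rank condition. We find all mixing matrices compatible with a given spectrum, in both cases of Ref.~\cite{CHM} and without any expansion. We then derive the optimal lower bound on the active-sterile mixing which follows from the rank and a single mass ratio. To our knowledge, neither the solution nor the bound has been given before. The linear algebra has classical counterparts \cite{GH,Holtz,BT}, which we point out where they enter.

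In section II, we reduce the singular seesaw mechanism to a problem about subspaces. In section III, we solve this problem for rank 2 and rank 1. In section IV, we prove the bound and apply it to the observed spectrum. Section V contains the conclusion.

\section{Singular Seesaw Mechanism}

We first recall the case of one generation. If the two physical masses are $m_-<m_+$, the active-sterile mixing angle is given exactly by
\begin{equation}
\cos2\theta=\frac{m_+-m_-}{m_++m_-}.
\label{one}
\end{equation}
This covers both the pseudo-Dirac limit $m_-\simeq m_+$ \cite{pD} and the seesaw limit $m_-\ll m_+$. It shows that the physical masses are the convenient variables.

For three generations, let $m_D$ and $M_M=M_M^T$ be complex $3\times3$ matrices, and let $r$ be the rank of $M_M$. We write
\begin{equation}
U^T{\cal M}U=\hat m={\rm diag}(m_1,\dots,m_6),\qquad
U=\begin{pmatrix}V\\ S\end{pmatrix},
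\end{equation}
where $U$ is unitary, $V$ consists of its active rows, and $S$ of its sterile rows. A star will denote complex conjugation. We define
\begin{equation}
A=2V^\dagger V-1,\qquad
p_i=1-\sum_\alpha|V_{\alpha i}|^2=\frac{1-A_{ii}}2 .
\end{equation}
The matrix $A$ is Hermitian with $A^2=1$, and $p_i$ is the sterile fraction of $\nu_i$. In vacuum, the conversion into sterile neutrinos summed over the initial flavor is
\begin{equation}
P_s\equiv\sum_{\alpha=e,\mu,\tau}P(\nu_\alpha\to{\rm sterile})
=\sum_{i<j}|A_{ij}|^2\sin^2\frac{\Delta m^2_{ij}L}{4E}.
\label{Ps}
\end{equation}
Indeed, with the projector $C=V^\dagger V$ and $\phi=\hat m^2L/2E$, we have
$P_s={\rm Tr}\,[Ce^{i\phi}(1-C)e^{-i\phi}]=\sum_{ij}|C_{ij}|^2[1-\cos(\phi_i-\phi_j)]$.

In this section and the next we assume $0<m_1<\dots<m_6$.\footnote{Every model of rank 1 or 2 is a limit of such models of the same rank. To see this, write $M_M=ZZ^T$ with a $3\times r$ matrix $Z$. A zero or repeated mass means the vanishing of a polynomial in the real and imaginary parts of $m_D$ and $Z$. By section III this polynomial is not identically zero.}
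Then $m_D$ is invertible, because $|\det{\cal M}|=|\det m_D|^2$. The upper left blocks of ${\cal M}=U^*\hat mU^\dagger$ and ${\cal M}^{-1}=U\hat m^{-1}U^T$ give
\begin{equation}
V\hat mV^T=0,\qquad
V\hat m^{-1}V^T=-(m_D^T)^{-1}M_M\,m_D^{-1}.
\label{two}
\end{equation}
The first equation is the well-known exact seesaw relation. The second shows that $r$ is the rank of $V\hat m^{-1}V^T$.

Let us put
\begin{equation}
t_i=m_i^2,\qquad T={\rm diag}(t_i),\qquad
f(t)=\prod_i(t-t_i),\qquad x\cdot y=\sum_ix_iy_i ,
\end{equation}
and let $\Lambda$ be the three-dimensional space spanned by the rows of $V\hat m^{1/2}$. The first of Eqs.~(\ref{two}) says that $x\cdot y=0$ for all $x,y\in\Lambda$. We call such a space null. Since its dimension is half of six, it equals its orthogonal complement $\Lambda^\perp$ for this product.

The matrix $V\hat m^{-1}V^T$ represents the form $x\cdot T^{-1}y$ on $\Lambda$. A vector $y\in\Lambda$ is in its kernel precisely when $w=T^{-1}y$ lies in $\Lambda^\perp=\Lambda$. Therefore
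\begin{equation}
\dim\Lambda_1=3-r,\qquad \Lambda_1\equiv\{w\in\Lambda:\ Tw\in\Lambda\}.
\label{rank}
\end{equation}
Note that $\Lambda$ contains no eigenvector of $T$. Such a vector has a single nonzero component, so that $w\cdot w\ne0$. In particular $r=0$, which means $T\Lambda=\Lambda$, cannot occur for distinct masses.

Conversely, take any three-dimensional null space $\Lambda$, and arrange a basis as the rows of a matrix $Y$. The matrices $V$ which belong to it are
\begin{equation}
V=W(XX^\dagger)^{-1/2}X,\qquad X=Y\hat m^{-1/2},
\label{V}
\end{equation}
where $W$ is any $3\times3$ unitary matrix. Completing $V$ to a unitary matrix, we obtain a mass matrix of the form (\ref{M}) with
\begin{equation}
m_D=V^*\hat mS^\dagger,\qquad M_M=S^*\hat mS^\dagger ,
\label{back}
\end{equation}
and with the rank given by Eq.~(\ref{rank}). The choice of $S$ is only a choice of basis for the right-handed neutrinos. It thus remains to find all null spaces with $\dim\Lambda_1=1$ or $2$.

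We will use the Lagrange identity
\begin{equation}
\sum_i\frac{Q(t_i)}{f'(t_i)}=0\qquad(\deg Q\le4).
\label{Lag}
\end{equation}
It implies, for $N\le4$,
\begin{equation}
\sum_it_i^k\xi_i=0\quad(k=0,\dots,N)
\quad\Longleftrightarrow\quad
\xi_i=\frac{q(t_i)}{f'(t_i)},\quad \deg q\le4-N .
\label{Lag2}
\end{equation}
The right side implies the left by Eq.~(\ref{Lag}), and both sides define spaces of dimension $5-N$. For four masses, the same statements hold with the degree 4 replaced by 2.

\section{Singular Seesaw Mechanism with Arbitrary Dirac Neutrino Mass Matrix}

\subsection{Majorana mass matrix of rank 2}

By Eq.~(\ref{rank}), the rank is at most 2 if and only if $\Lambda$ contains $w$ and $Tw$ for some $w\neq0$. These two vectors are independent. The plane $\Pi$ which they span is null if and only if $\sum_it_i^kw_i^2=0$ for $k=0,1,2$. By Eq.~(\ref{Lag2}), this means
\begin{equation}
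w_i^2=\frac{q(t_i)}{f'(t_i)},\qquad \deg q\le2 .
\label{w2}
\end{equation}
The signs of the $w_i$ are absorbed by $\nu_i\to-\nu_i$.

The space $\Lambda$ lies between $\Pi$ and $\Pi^\perp$. The quotient $\Pi^\perp/\Pi$ has dimension two and carries a nondegenerate product, so it has exactly two null directions. Hence each $w$ belongs to exactly two spaces $\Lambda$.

To find them, let $q(t)=(t-z_1)(t-z_2)$, with $z_1\neq z_2$ and $f(z_a)\ne0$. Define $u^{(a)}_i=w_i/(t_i-z_a)$. By Eq.~(\ref{Lag}), both vectors are orthogonal to $w$, to $Tw$, and to each other. Using also $1/f(z)=\sum_i1/[(z-t_i)f'(t_i)]$, we get
\begin{equation}
u^{(1)}\cdot u^{(1)}=\frac{z_2-z_1}{f(z_1)},\qquad
u^{(2)}\cdot u^{(2)}=\frac{z_1-z_2}{f(z_2)} .
\end{equation}
Thus they form a basis of $\Pi^\perp/\Pi$, and the null directions are $\sqrt{f(z_1)}\,u^{(1)}\pm\sqrt{f(z_2)}\,u^{(2)}$. The three rows of $X$ in Eq.~(\ref{V}) are therefore
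\begin{equation}
\begin{pmatrix}X_{1i}\\ X_{2i}\\ X_{3i}\end{pmatrix}
=\left[\frac{(m_i^2-z_1)(m_i^2-z_2)}{m_i\prod_{j\ne i}(m_i^2-m_j^2)}\right]^{1/2}
\begin{pmatrix}1\\ m_i^2\\[2pt]
\dfrac{\sqrt{f(z_1)}}{m_i^2-z_1}\pm\dfrac{\sqrt{f(z_2)}}{m_i^2-z_2}\end{pmatrix}.
\label{sol2}
\end{equation}
The rank is exactly 2, because we will see below that rank 1 forces $q$ to be a perfect square.

We have left out the polynomials $q$ with lower degree, with a double root, or with a root at some $t_i$. Up to normalization, the corresponding $w$ are limits of those considered, and the two null directions depend continuously on $w$. These models are therefore limits of Eq.~(\ref{sol2}).

\emph{Equations (\ref{V}), (\ref{back}) and (\ref{sol2}), with these limits, give every model of rank 2.} The six masses, the complex numbers $z_1,z_2$ and the matrix $W$ are free. After three charged lepton phases are removed, there are $6+4+6=16$ real parameters. This is the 18 of the general seesaw, less two for $\det M_M=0$.\footnote{In geometric terms, $\Lambda$ is a plane on one quadric which cuts a second quadric in a singular conic. In the classical theory of the quadric line complex such planes form a Kummer surface, associated with the curve $y^2=f(z)$ \cite{GH}. We do not need that theory here.}

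Let us identify the right-handed neutrino $\nu_s$ which has no Majorana mass. The row $\sigma_i=(m_i^{1/2}w_i)^*$ satisfies $V\sigma^\dagger=0$, since $w\in\Lambda^\perp$. After normalization it can be taken as a row of $S$. By Eq.~(\ref{back}), the corresponding row of $M_M$ is proportional to $(Tw)\hat m^{-1/2}S^\dagger$. This vanishes, because $(Tw)\hat m^{-1/2}$ is a combination of the rows of $V$. Hence
\begin{equation}
|U_{si}|^2\propto\frac{m_i\,|q(t_i)|}{|f'(t_i)|}.
\end{equation}
For real $t$, $|q(t)|^2$ is a polynomial of degree at most four. Equation (\ref{Lag}) then gives the exact sum rule
\begin{equation}
\sum_{i=1}^6\frac{|U_{si}|^4}{m_i^2}\prod_{j\ne i}(m_i^2-m_j^2)=0 .
\label{sum6}
\end{equation}

The result is simpler when two neutrinos are heavy and are integrated out, as in Ref.~\cite{CHM}. The light mass matrix is then
\begin{equation}
{\cal M}_4=\begin{pmatrix}\kappa&d\\ d^T&0\end{pmatrix},\qquad
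\kappa_{\alpha\beta}=-\sum_{k=1}^2\frac{m_{D\alpha k}m_{D\beta k}}{M_k},\qquad
d_\alpha=m_{D\alpha3}.
\label{M4}
\end{equation}
We assume nothing about the relative size of $\kappa$ and $d$. Both $({\cal M}_4)_{ss}$ and $({\cal M}_4^{-1})_{ss}=\det\kappa/\det{\cal M}_4$ vanish, so that $\sum_im_iU_{si}^2=\sum_iU_{si}^2/m_i=0$. We apply the four-mass version of Eq.~(\ref{Lag2}) to $\xi_i=U_{si}^2/m_i$, for which $q$ has degree at most one. Now $|U_{si}|^2=p_i$, and the same argument as above gives
\begin{equation}
p_i\propto\frac{m_i\,|m_i^2-z|}{\prod_{j\ne i}|m_i^2-m_j^2|},\qquad
\sum_{i=1}^4\frac{p_i^2}{m_i^2}\prod_{j\ne i}(m_i^2-m_j^2)=0 .
\label{sum4}
\end{equation}
Here $z$ is a single complex number, possibly infinite, and $\sum_ip_i=1$. Oscillations measure the $p_i$ and the mass squared differences, so the sum rule is an equation for the absolute mass scale.

\subsection{Majorana mass matrix of rank 1}

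In this case $\Lambda_1$ and $T\Lambda_1$ are two planes in the three-dimensional space $\Lambda$. They share a nonzero vector, so there is a $w\ne0$ with $w,Tw,T^2w\in\Lambda$. It follows that $\sum_it_i^kw_i^2=0$ for $k=0,\dots,4$. By Eq.~(\ref{Lag2}), up to normalization,
\begin{equation}
w_i^2=\frac1{f'(t_i)},\qquad \Lambda={\rm span}(w,Tw,T^2w).
\label{w1}
\end{equation}
The three vectors are independent because no $w_i$ vanishes. Conversely, this space is null by Eq.~(\ref{Lag}), and it has $\Lambda_1={\rm span}(w,Tw)$, so the rank is 1. Every vector of $\Lambda_1$ has a perfect square as its polynomial $q$, as was used above.

The sign of $f'(t_i)$ is $(-1)^i$. We introduce
\begin{equation}
\lambda_i=(-1)^im_i,\qquad \omega_i=[\lambda_if'(t_i)]^{-1/2}>0 .
\end{equation}
Let $P_0,P_1,P_2$ be the real polynomials of degrees $0,1,2$ with $\sum_i\omega_i^2P_k(t_i)P_l(t_i)=\delta_{kl}$. Then
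\begin{equation}
V_{\alpha i}=\eta_i\,\omega_i\sum_{k=0}^2W_{\alpha k}P_k(m_i^2),
\label{sol1}
\end{equation}
where $\eta_i=1$ for even $i$ and $\eta_i=\sqrt{-1}$ for odd $i$. \emph{Every spectrum thus belongs to exactly one model of rank 1, up to the flavor rotation $W$ and changes of basis.} This uniqueness is the counterpart of Holtz's theorem that a spectrum with alternating signs determines a unique symmetric anti-bidiagonal matrix with positive entries \cite{Holtz}.

We can compute $A$ without constructing the $P_k$. We drop the phases $\eta_i$, which do not affect $A_{ii}$ or $|A_{ij}|$. Any vector can be written as $\omega_iR(\lambda_i)$ with a polynomial $R$ of degree at most five. The even polynomials give the active subspace. The odd ones give its orthogonal complement, by $\omega_i^2\lambda_i=1/f'(t_i)$ and Eq.~(\ref{Lag}). Hence $A$ acts as $R(\lambda)\to R(-\lambda)$. Taking $R(\lambda)=\prod_{k\ne j}(\lambda-\lambda_k)/(\lambda_j-\lambda_k)$, we find
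\begin{equation}
A_{ij}=-\frac{\omega_i}{\omega_j}\prod_{k\ne j}\frac{\lambda_i+\lambda_k}{\lambda_j-\lambda_k}.
\end{equation}
Setting $i=j$, and forming $A_{ij}A_{ji}$, we obtain
\begin{equation}
p_i=\frac{1+(-1)^ic_i}2,\qquad
c_i=\prod_{k\ne i}\left|\frac{\lambda_i+\lambda_k}{\lambda_i-\lambda_k}\right| ,
\label{p}
\end{equation}
\begin{equation}
|A_{ij}|^2=\frac{4m_im_j\,c_ic_j}{(\lambda_i+\lambda_j)^2}\qquad(i\ne j).
\label{Aij}
\end{equation}
For the sign in Eq.~(\ref{p}) we used that $(\lambda_i+\lambda_k)/(\lambda_i-\lambda_k)$ has the sign of $m_i-m_k$.

These formulas generalize Eq.~(\ref{one}). In order of increasing mass, the eigenstates are alternately mostly active and mostly sterile. By Eq.~(\ref{Ps}), the total sterile conversion at every $L/E$ is fixed by the six masses.

The spectrum of Ref.~\cite{CHM} is the corner $m_1\ll m_2\simeq m_3\ll m_4\simeq m_5\ll m_6$. There $c_4\simeq c_5\simeq(m_5-m_4)/(m_5+m_4)$ and $|A_{45}|^2\simeq1$, and similarly for the lower pair. This reproduces the two maximal oscillations found in that work.

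For a general spectrum, the factors with $k=1,2$ in $c_6$ have a product larger than one, and so do those with $k=3,4$. Thus $1-p_6\le m_5/(m_5+m_6)$. The short baseline appearance amplitude due to the heaviest state obeys
\begin{equation}
4|V_{e6}|^2|V_{\mu6}|^2\le(1-p_6)^2\le\left(\frac{m_5}{m_5+m_6}\right)^2
\end{equation}
for every Dirac mass matrix.

\section{Lower Bound on the Active-Sterile Mixing}

We now allow any number of right-handed neutrinos, and the masses may vanish or coincide. Choose any set $I$ of $r+1$ mass eigenstates. Let $m$ and $m'>0$ be the smallest and largest of their masses. Let $\sin^2\theta$ be the largest sterile probability of a normalized superposition of these states. We will prove
\begin{equation}
\sum_{i\in I}p_i\ \ge\ \sin^2\theta\ \ge\ F\equiv\frac{2\sqrt{mm'}}{(\sqrt m+\sqrt{m'})^2}.
\label{bound}
\end{equation}

Let $B$ and $\mu$ be the submatrices of $A$ and $\hat m$ with indices in $I$. Then $\sin^2\theta$ is the largest eigenvalue of the positive semidefinite matrix $(1-B)/2$, whose trace is $\sum_{i\in I}p_i$. This gives the first inequality. It also shows that the eigenvalues of $B$ lie between $\cos2\theta$ and 1.

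Let $J$ be $+1$ on the active fields and $-1$ on the sterile fields, so that $A=U^\dagger JU$. The Dirac masses cancel in $J{\cal M}+{\cal M}J={\rm diag}(0,-2M_M)$. In the mass basis this reads
\begin{equation}
A^*\hat m+\hat mA=-2S^TM_MS .
\label{disp}
\end{equation}
The right side has rank $r$. Its submatrix $B^*\mu+\mu B$, of size $r+1$, is therefore singular.

Since $F\le1/2$, we may assume $\cos2\theta>0$. Put
\begin{equation}
\gamma=\sqrt{\cos2\theta},\qquad \rho=\frac{1-\gamma}{1+\gamma},\qquad
K=(B-\gamma)(B+\gamma)^{-1}.
\end{equation}
The eigenvalues of $B$ lie in $[\gamma^2,1]$, so the operator norms of $K$ and $K^*$ are at most $\rho$. Multiplying out, we find
\begin{equation}
\mu-K^*\mu K=2\gamma\,(B^*+\gamma)^{-1}(B^*\mu+\mu B)(B+\gamma)^{-1}.
\label{cay}
\end{equation}
The right side annihilates some unit vector $y$. Therefore
\begin{equation}
m\le\|\mu y\|=\|K^*\mu Ky\|\le\rho^2m' .
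\label{mass}
\end{equation}
With $k=\sqrt{m/m'}$, this gives $\gamma\le(1-k)/(1+k)$. Hence $\sin^2\theta=(1-\gamma^2)/2\ge2k/(1+k)^2=F$, which proves Eq.~(\ref{bound}). The step from Eq.~(\ref{cay}) to Eq.~(\ref{mass}) is the degree-one case of the Zolotarev estimate for matrices of low displacement rank \cite{BT}.

For small mixing, Eq.~(\ref{mass}) reads $m\lesssim m'\theta^4/4$. It involves neither the Dirac masses nor the mass of any state outside $I$.

\emph{The bound is optimal for three right-handed neutrinos, for $r=1,2$ and all $0<m<m'$.} To see this, take two generations with masses
\begin{equation}
(m_1,m_2,m_3,m_4)=(m,\ \sqrt{mm'},\ m',\ M),\qquad M>m' .
\end{equation}
The space ${\rm span}(w,Tw)$ with $w_i^2=1/f'(t_i)$, where $f$ is now quartic, gives a model of rank 1. The derivation of Eq.~(\ref{p}) applies with polynomials $R$ of degree at most three. For $M\to\infty$ it gives
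\begin{equation}
c_4\to1,\qquad
c_2\to\left(\frac{\sqrt{m'}-\sqrt m}{\sqrt{m'}+\sqrt m}\right)^2=1-2F .
\end{equation}
Since $\sum_ip_i=2$, we get $p_1+p_3=(1-p_2)+(1-p_4)\to F$. For $r=1$, we add a decoupled Dirac neutrino as the third generation. For $r=2$, we add instead a decoupled ordinary seesaw generation, whose light state has any mass between $m$ and $m'$ and is included in $I$. Its sterile fraction tends to zero as its partner becomes heavy. In both cases $\sum_{i\in I}p_i$ tends to $F$.

The bound is also stable under corrections. Suppose that arbitrary Majorana terms of norm at most $\delta$ are added to the two diagonal blocks of ${\cal M}$, for example by loops. Then $B^*\mu+\mu B$ differs from a singular matrix by a matrix of norm at most $2\delta$. Choose the unit vector $y$ so that this singular matrix annihilates $(B+\gamma)^{-1}y$. Since $\|(B+\gamma)^{-1}\|=1/[\gamma(1+\gamma)]$, Eq.~(\ref{cay}) gives
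\begin{equation}
m\le\rho^2m'+\frac{4\delta}{\gamma(1+\gamma)^2}.
\label{stable}
\end{equation}

Next, we turn Eq.~(\ref{bound}) into statements about vacuum oscillation probabilities. We call an eigenstate isolated if its oscillation phases relative to all other eigenstates are averaged out. Suppose that all states in $I$ are isolated. They then contribute incoherently, and the remaining states contribute a non-negative probability. For each flavor,
\begin{equation}
\bar P(\nu_\alpha\to{\rm sterile})\ge\sum_{i\in I}|V_{\alpha i}|^2p_i
\ge F\,\min_{i\in I}|V_{\alpha i}|^2 .
\label{flavor}
\end{equation}
If in addition each state in $I$ is at least half active, we have
\begin{equation}
\bar P_s\ge2F(1-F).
\label{total}
\end{equation}
To prove this, let $\Sigma$ be the sum of $|A_{ij}|^2$ over the pairs $i<j$ with at least one member in $I$. Equation (\ref{Ps}) gives $\bar P_s\ge\Sigma/2$. From $A^2=1$ we get
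\begin{equation}
\Sigma=r+1-\frac12{\rm Tr}B^2-\frac12\sum_{i\in I}B_{ii}^2 .
\end{equation}
With $\chi=\cos2\theta$, we have ${\rm Tr}B^2\le r+\chi^2$. For $\chi\ge0$, we use $\sum B_{ii}^2\le{\rm Tr}B^2$ and Eq.~(\ref{bound}), and obtain $\Sigma\ge1-\chi^2\ge4F(1-F)$. For $\chi<0$, the condition $0\le B_{ii}\le1$ gives $\sum B_{ii}^2\le{\rm Tr}B\le r+\chi$. Then $\Sigma\ge1-(\chi+\chi^2)/2\ge1$. Equation (\ref{total}) follows in both cases.

Let us apply these results to the three observed mass levels, which we denote by $m_l<m_{\rm mid}<m_h$. We use Eq.~(\ref{data}) with $m_h^2-m_l^2=\Delta m^2_{\rm atm}$. Values of the bounds are listed in Table~\ref{tab}. For rank 2, there are two possibilities.
\begin{description}
\item[(1-1)]
Each level is an isolated, mostly active Majorana neutrino. We take these three states as $I$. In either mass ordering, $m_l\ge10^{-3}$ eV implies $\sin^2\theta>0.21$ and $\bar P_s>0.33$. Conversely, $\sin^2\theta\le0.05$ requires $m_l<3.5\times10^{-5}$ eV. Small mixing is indeed possible for such a light neutrino, as the optimal model above shows. That model has no pseudo-Dirac pair. It contains instead a sterile neutrino of mass $\sqrt{m_lm_h}$, and lies outside the expansion of Ref.~\cite{CHM}.

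\item[(1-2)]
At least one level contains a second, unresolved eigenstate. The sterile conversion can then be arbitrarily small, as for one Dirac neutrino together with two ordinary seesaw generations. This is the bimodal scenario \cite{bimodal}. For a maximally mixed pair, the splitting must be below about $10^{-11}$ eV$^2$ for the solar states and $10^{-5}$ eV$^2$ for the remaining state (see Ref.~\cite{Bitter} and references therein).
\end{description}

For rank 1, the set $I$ has only two members, and the constraint is stronger.
\begin{description}
\item[(2-1)]
The two heavier levels are isolated, mostly active Majorana neutrinos. For any $m_l$, we have $m_{\rm mid}/m_h>0.17$ in the normal ordering and $m_{\rm mid}/m_h>0.98$ in the inverted ordering. These give $F>0.41$ and $F>0.499$, respectively, and $\bar P_s>0.48$ in both. By Eq.~(\ref{flavor}), a flavor with weight at least $1/4$ in each of the two states becomes sterile with probability above $0.1$. No choice of $m_D$, and no number of additional right-handed neutrinos, avoids this.

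\item[(2-2)]
One of the two heavier levels contains an unresolved second eigenstate. If the other two levels are isolated, we take them as $I$. Then $\sin^2\theta\le0.05$ again requires $m_l<3.5\times10^{-5}$ eV. Otherwise at least two of the three levels have unresolved partners.
\end{description}

\begin{table}[t]
\caption{Lower bounds (\ref{bound}) and (\ref{total}), rounded down. The rank-2 rows refer to case (1-1) in either ordering. The rank-1 rows refer to case (2-1) in the normal ordering.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$m_l$ [eV] & $10^{-5}$ & $10^{-4}$ & $10^{-3}$ & $10^{-2}$\\ \hline
rank 2, $\sin^2\theta$ & 0.027 & 0.081 & 0.21 & 0.42\\
rank 2, $\bar P_s$ & 0.053 & 0.15 & 0.33 & 0.48\\
rank 1, $\sin^2\theta$ & 0.41 & 0.41 & 0.41 & 0.44\\
rank 1, $\bar P_s$ & 0.48 & 0.48 & 0.48 & 0.49\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}

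We have solved the singular seesaw mechanism with three right-handed neutrinos for an arbitrary Dirac mass matrix. The order-of-magnitude estimates of Ref.~\cite{CHM} are replaced by exact formulas which cover the whole parameter space.

For a Majorana mass matrix of rank 2, the general solution is Eq.~(\ref{sol2}). It obeys the sum rule (\ref{sum6}), which takes the form (\ref{sum4}) when two neutrinos are heavy. For rank 1, the general solution is Eq.~(\ref{sol1}). All sterile fractions and all amplitudes of the total sterile conversion are then the functions (\ref{p}) and (\ref{Aij}) of the masses.

For any rank, the mixing obeys the bound (\ref{bound}), which is optimal in both cases. Consequently, a rank-2 model with small sterile conversion needs either an almost degenerate pair or an almost massless neutrino. A rank-1 model always needs an almost degenerate pair. It needs a second one unless the lightest neutrino is almost massless.

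We close with a comment on the scope of these results. The solutions hold at tree level, and Eq.~(\ref{stable}) controls the effect of additional Majorana terms on the bound. Equations (\ref{flavor}) and (\ref{total}) refer to averaged vacuum oscillations. To turn them into confidence levels one needs a fit which includes matter effects, and we have not performed one. Nor have we studied the production of the sterile states in the early universe. Equations (\ref{sol2}) and (\ref{sol1}) give the complete parameter space for both studies.

\end{document}
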